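# On the Computational Complexity of Bayesian Estimators in Non-Regular Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of Bayesian computation in large samples when the posterior is not asymptotically normal. The models considered are those whose log-likelihood ratio process approaches a Gaussian field with isotropic increments, such as a fractional Brownian field. These limits arise in change-plane and cusp problems. The log-likelihood may be discontinuous, and its non-quadratic part is of the order of the parameter dimension $d$ on the region that carries the posterior. Under pointwise conditions on the likelihood ratios, we show that the posterior can be sampled in total variation with a number of likelihood evaluations polynomial in $d$. No warm start is needed. The proof bounds the relative entropy between the posterior and an explicit proposal on a space of paths by a constant independent of $d$. It also identifies the Bayes risk and shows that an annealed, smoothed likelihood estimator attains it. We apply the results to threshold models with a diminishing effect and to regression with a cusp in the error density.

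## 1. Introduction

Bayesian estimators have a special standing in non-regular models. When the likelihood has jumps or cusps, they remain asymptotically efficient while maximum likelihood in general does not; see Ibragimov and Has'minskii [17], Hirano and Porter [14], and Chernozhukov and Hong [6]. Whether they can be computed in such models, once there are many parameters, is much less clear. This paper gives a class of non-regular models in which they can be computed in polynomial time.

As a motivating case, consider a binary response whose distribution changes across an unknown hyperplane:
$$P(Y=1\mid Z,U)=\tfrac12\{1+\delta\,\mathrm{sign}(Z'\beta-U)\},\qquad \beta\in\mathbb R^d. \tag{1.1}$$
The likelihood is constant on each cell of an arrangement of $n$ hyperplanes. Extremum estimators in models of this kind are often computed by mixed integer programming [20]. With a diminishing effect $\delta$, as in Hansen [13], the log-likelihood in the local parameter $u$ approaches $W(u)-|u-\theta|/2$, where $W$ is a Brownian field and $\theta$ is the true value. This limit is nowhere differentiable, and no normal approximation to the posterior emerges as $n$ grows.

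Belloni and Chernozhukov [3] showed that the conditions behind the central limit theorem for the posterior also make the Metropolis walk rapidly mixing. They require the log-likelihood to be uniformly close to a quadratic on the approximate support, and their bound is exponential in the error of that approximation. In model (1.1) the error is of order $d$.

We replace the limit theorem for the posterior by a limit theorem for the *likelihood ratio process*. Our main result is that, if this process has an isotropic Gaussian limit that separates parameters at a polynomial rate, then the posterior can be sampled in time polynomial in $d$. The algorithm sees the data only through values of the likelihood. It starts from the center of the prior, which may be wider than the posterior by any fixed power of $d$. We also obtain the Bayes risk to within a relative error $O(d^{-1/2})$.

The result has limits. It requires an isotropic local geometry, and it requires each observation to be negligible to within a power of $1/d$. Jumps of fixed size, which lead to Poisson limits, are therefore excluded, and so are quasi-posteriors. The guarantee is on average over the prior. The degree of the polynomial is large, and the cost is exponential in the reciprocal of the accuracy.

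Earlier complexity bounds for posteriors mostly rely on concavity in some form. Applegate and Kannan [1] treat nearly log-concave densities. Tang and Yang [25] sharpen the bounds of [3] for nearly normal posteriors. Nickl and Wang [22] use local log-concavity, and Wang, Chen and Chewi [26] treat models that are non-regular because of constraints.

The work closest to ours in method comes from spin glass theory. El Alaoui, Montanari and Sellke [8] and Montanari and Wu [21] turned Eldan's stochastic localization [9] into a sampling algorithm. Huang, Montanari and Pham [16] and Huang, Mohanty, Rajaraman and Wu [15] obtained total variation guarantees for smooth spherical models. The idea of correcting an approximate localization process whose relative entropy error is bounded is due, as far as we know, to Davies, Lee, Sandhu and Shi (see [7]). These papers rely on fine estimates for the means or covariances of the localized measures. We avoid such estimates by comparing two scalars, the risk of an estimator and a mutual information. To our knowledge, no polynomial bound was previously available for the models treated here.

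Our tools have the following sources. The information inequality adapts the interpolation of Guerra [11] and Korada and Macris [18]. The count of critical points follows Fyodorov [10] and Ben Arous, Bourgade and McKenna [4], and the exact signed count is the dimensional reduction of Parisi and Sourlas [23]. The passage to the Gaussian limit is Lindeberg's replacement argument. The link between relative entropy and importance sampling is that of Chatterjee and Diaconis [5].

Section 2 states the conditions and the problem. Section 3 treats sampling and Section 4 treats integration. Section 5 verifies the conditions in two models. Auxiliary proofs are in the appendices.

**Comment 1.1 (Notations).** The symbols $c$ and $C$ denote positive constants that may change from line to line. They depend only on the numbers $H$ and $b$ of Section 2, as do the constants in $O(\cdot)$, and $d$ is assumed to exceed such a constant. The letter $g$ denotes a standard normal vector. Real arithmetic, normal variates and the solution of the scalar equation (2.2) have unit cost.

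## 2. The Setup and the Problem

The data $X=(X_1,\dots,X_n)$ are i.i.d. with density $p_\theta$, where $\theta$ is already in local units. The prior is $N(0,I/t_0)$ restricted to the ball
$$\Lambda=\{u\in\mathbb R^d:|u|\le R\},\qquad R=6\sqrt{d/t_0},\qquad d^{-b}\le t_0\le 1,$$
where $b>0$ is a fixed number. The log-likelihood is $L(u)=\sum_i\log(p_u/p_0)(X_i)$, and $\pi_X$ denotes the posterior. Expectations are over $\theta$ drawn from the prior, the data, and any auxiliary randomness.

We impose the following conditions, with a known function $D$ and an error $\eta>0$.

**C.1** For all $u,u'\in\Lambda$,
$$\Big|4n\int(\sqrt{p_u}-\sqrt{p_{u'}})^2-D(|u-u'|^2)\Big|\le\eta .$$

**C.2** For all $u,u'\in\Lambda$ and all $x$, $|\log p_u(x)-\log p_{u'}(x)|\le\eta$.

**C.3** The function $D$ is continuous on $[0,\infty)$, with $D(0)=0$, $D(1)=1$ and $D'$ completely monotone. For some $H\in(0,1]$,
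$$-sD''(s)\le(1-H)D'(s)\qquad\text{for all }s>0 .$$

**Comment 2.1.** The leading case is $D(s)=s^H$. Regular models have $H=1$, change-plane models have $H=1/2$, and cusps give intermediate values. By Schoenberg's theorem, complete monotonicity of $D'$ is the condition under which $D(|u-u'|^2)$ is a squared Hilbert distance in every dimension. The equation $D(1)=1$ fixes the units. The inequality in C.3 makes $D$ grow at least like $s^H$ at every scale. No continuity of $u\mapsto p_u(x)$ and no entropy condition is assumed.

The limit experiment associated with C.1–C.3 has log-likelihood
$$L^\infty(u)=W(u)-\tfrac12D(|u-\theta|^2)+\tfrac12D(|\theta|^2). \tag{2.1}$$
Here $W$ is a centered Gaussian field, independent of $\theta$, with $W(0)=0$ and $\mathrm{Var}\{W(u)-W(u')\}=D(|u-u'|^2)$.

The scale of the posterior is governed by one equation. For $t>0$ let $v_t$ solve
$$v\,\{t+D'(2dv)\}=1, \tag{2.2}$$
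and put
$$\lambda_t=D'(2dv_t),\quad \sigma_t=\lambda_tv_t=1-tv_t,\quad a_t=D(2dv_t)-2dv_t\lambda_t,\quad \Phi(t)=\frac{a_t}4-\frac d2\log v_t .$$

**Lemma 1.** *Assume C.3.*

(a) *For $s\le s'$ we have $(s/s')^{1-H}\le D'(s')/D'(s)\le1$. Also $HD(s)\le sD'(s)\le D(s)$, the value $D(s)$ lies between $s$ and $s^H$, and $|D^{(k+1)}(s)|\le C_kD'(s)s^{-k}$.*

(b) *Equation (2.2) has a unique solution. It satisfies $v_t^2\le-\partial_tv_t\le v_t^2/H$ and $\min\{1/(2d),1/(2t)\}\le v_t\le1/t$. The function $t\mapsto\sigma_tv_t$ is decreasing, and $\int_{t_0}^\infty\sigma_tv_t\,\mathrm dt\le1/H$.*

(c) *$\Phi'(t)=dv_t/2$, and $\Phi(t)-\frac d2\log t\le1$ for $t\ge2d$.*

**The Problem of the Paper.** We measure cost by the number of evaluations of $L$, and we address three tasks.

**I.** Bound the cost of drawing from $\pi_X$ without a warm start.

**II.** Bound the cost of posterior integrals, including the posterior mean, and determine the risk of the posterior mean.

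**III.** Verify the conditions in concrete non-regular models.

## 3. The Complexity of Sampling

### 3.1 Set-Up and Main Result

It is convenient to remove the truncation of the prior. Define the *extended model* by $p_u=p_{\bar u}$, where $\bar u$ is the point of $\Lambda$ nearest to $u$, with the full prior $N(0,I/t_0)$. Since $P(\chi^2_d>36d)\le e^{-d}$, the two joint laws of $(\theta,X)$ differ by at most $e^{-d}$ in total variation. We work in the extended model unless stated otherwise.

The algorithm builds a draw by simulating increasingly precise noisy measurements of it. Set
$$h=t_0/d,\qquad S=\lceil2d/h\rceil,\qquad t_k=t_0+kh,\qquad T=t_S\in[2d,4d].$$
Section 3.2.3 constructs a randomized estimator $\hat m(t,z)$ from the likelihood and a pilot point $z$.

1. Set $y_0=0$. For $k=0,\dots,S-1$, compute $\hat m_k=\hat m(t_k,y_k/t_k)$ and draw $y_{k+1}-y_k\sim N(h\hat m_k,hI)$.
2. Draw $\theta^*\sim N(y_S/T,I/T)$ and give it the weight
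$$\exp\Big\{L(\theta^*)+\frac{|y_S|^2}{2T}-\sum_{k<S}\Big(\hat m_k'(y_{k+1}-y_k)-\frac h2|\hat m_k|^2\Big)\Big\}. \tag{3.1}$$
3. Repeat steps 1 and 2 independently $K$ times. Return one of the points $\theta^*$, chosen with probability proportional to its weight.

Let $\nu_X$ be the law of the output given the data.

**Theorem 1 (Main Result on Complexity of Sampling).** *There is a constant $C=C(H,b)$ with the following property. Suppose that C.1–C.3 hold with $d\ge C$ and $\eta\le d^{-C}$. For every $\varepsilon\in(0,1)$, the algorithm with a suitable $K$ uses at most*
$$d^{C}e^{C/\varepsilon}$$
*likelihood evaluations and other operations, and in the original model*
$$E\|\nu_X-\pi_X\|_{TV}\le\varepsilon+3e^{-d}.$$

The degree of the polynomial does not depend on $\varepsilon$. In particular, the choice $\varepsilon=1/\log d$ gives a vanishing error in polynomial time. The number of evaluations does not depend on $n$.

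### 3.2 Proof of the Main Result

#### 3.2.1 Outline of the Proof

Steps 1 and 2 define a proposal on paths. The corresponding target draws $\theta$ from the posterior and then generates the path with drift $\theta$. The expected relative entropy between the two has an exact expression: a mutual information, plus the cumulative risk of the estimators $\hat m_k$, minus a constant.

The first two terms are each of order $d$ or larger. We bound both with an additive error $O(1)$, and the leading terms cancel by Lemma 1(c). The mutual information is handled by the concavity of $D$. The risk needs a relative precision $1/d$, which we obtain from an exact formula for the signed number of critical points of a smoothed likelihood.

#### 3.2.2 An Information Inequality

**Lemma 2.** *Under the assumptions of Theorem 1,* $I(\theta;X)\le\Phi(t_0)-\frac d2\log t_0+1$.

**Proof.** Write $\lambda=\lambda_{t_0}$ and $a=a_{t_0}$. Since $D$ is concave,
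$$D(s)\le a+\lambda s\qquad\text{for all }s\ge0. \tag{3.2}$$
Let $Y_\gamma=\gamma\theta+B_\gamma$, where $B$ is an independent Brownian motion. Put $\gamma_k=\lambda(n-k)/n$ and $I_k=I(\theta;X_1,\dots,X_k,Y_{\gamma_k})$. Then $I_0=\frac d2\log(1+\lambda/t_0)$ and $I_n=I(\theta;X)$.

Let $\mathcal F$ be generated by $X_1,\dots,X_{k-1}$ and $Y_{\gamma_k}$. The chain rule gives
$$I_k-I_{k-1}=I(\theta;X_k\mid\mathcal F)-I(\theta;Y_{\gamma_{k-1}}\mid\mathcal F).$$
Let $\tilde\theta$ be a conditionally independent copy of $\theta$ given $\mathcal F$.

For the first term, set $q=(E[\sqrt{p_{\tilde\theta}}\mid\mathcal F])^2$. It is at most $E\,\mathrm{KL}(p_\theta\,\|\,q/\!\int\! q)$. By C.2 we have $|\log(p_\theta/q)|\le\eta$. Using $\log\int q\le\int q-1$, we get
$$I(\theta;X_k\mid\mathcal F)\le E\int\Big(p_\theta\log\frac{p_\theta}q-p_\theta+q\Big)\le(2+C\eta)\,E\int(\sqrt{p_\theta}-\sqrt q)^2 .$$
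The last expectation equals $\frac12E\int(\sqrt{p_\theta}-\sqrt{p_{\tilde\theta}})^2$. Projection onto $\Lambda$ does not increase distances, so C.1 yields
$$I(\theta;X_k\mid\mathcal F)\le\frac{1+C\eta}{4n}\big\{ED(|\theta-\tilde\theta|^2)+\eta\big\}.$$

For the second term we use two standard identities for a Gaussian channel [12]. As functions of the signal-to-noise ratio, the mutual information has derivative $\mathrm{mmse}/2$, and the mmse has derivative $-E\,\mathrm{tr}(\mathrm{Cov}^2)\ge-E|\theta|^4$, where Cov is the posterior covariance. Hence
$$I(\theta;Y_{\gamma_{k-1}}\mid\mathcal F)\ge\frac{\lambda}{4n}E|\theta-\tilde\theta|^2-\frac{\lambda^2}{4n^2}E|\theta|^4 .$$

Conditions C.1 and C.2, applied to two points at distance one, imply
$$n\ge1/(4\eta^2). \tag{3.3}$$
The quantities $\lambda$, $E|\theta|^4$ and $ED(|\theta-\tilde\theta|^2)$ are at most $d^C$. Summing over $k$ and using (3.2) gives $I_n\le I_0+a/4+d^C\eta$. Since $I_0=-\frac d2\log(t_0v_{t_0})$, the lemma follows. ∎

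#### 3.2.3 The Smoothed Likelihood Estimator

Fix $t\in[t_0,4d]$. Let $z=y/t$, where, given $\theta$ and the data, $y\sim N((t-t_0)\theta,(t-t_0)I)$. Then $z-\theta\sim N(0,I/t)$. For $v\in[v_t,1/t]$ define
$$F_v(m)=\kappa(v)\,E_gL(m+\sqrt v\,g)-\frac t2|m-z|^2,\qquad \kappa(v)=\frac{1/v-t}{D'(2dv)}\in[0,1]. \tag{3.4}$$
At $v=1/t$ we have $\kappa=0$, and the maximizer is $z$. At $v=v_t$ we have $\kappa=1$.

The estimator $\hat m(t,z)$ starts at $z$ and lowers $v$ along a fine grid from $1/t$ to $v_t$. At each grid point it performs gradient ascent on $F_v$. The gradient of the smoothed likelihood is estimated by averaging independent copies of
$$\{L(\bar u)+\xi\}\,g/\sqrt v,\qquad u=m+\sqrt v\,g,\quad \xi\sim N(0,1). \tag{3.5}$$
The final point is projected onto $\Lambda$. The added noise $\xi$ serves only to connect the model with its limit. The tuning constants are given in Appendix A.

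The next lemma is the central step. It says that, in the limit experiment, the critical points of $F_v$ near $\theta$ are well-conditioned local maxima whose mean squared distance from $\theta$ can be computed almost exactly.

**Lemma 3 (Critical Points).** *Define $F_v$ with $L^\infty$ in place of $L$. Let $\mathcal Z_v$ be the set of its critical points $m$ with $|m-\theta|^2\le(1+H/4)dv$.*

(a) *For each $v\in[v_t,1/t]$, with probability at least $1-e^{-cd}$, every $m\in\mathcal Z_v$ satisfies $|m-\theta|^2\le(1+H/8)dv$ and $\nabla^2F_v(m)\preceq-(c/v)I$.*

(b) *For $v=v_t$,* $\;E\sum_{m\in\mathcal Z_v}|m-\theta|^2\le dv_t+C\sigma_tv_t+e^{-cd}$.

**Proof.** *Step 1. Smoothing $D$.* Put $D_v(s)=ED(|m+\sqrt v\,g|^2)$, where $|m|^2=s$. The Laplace transform of a noncentral chi-square variable gives
$$E e^{-x|m+\sqrt vg|^2}=(1+2xv)^{-d/2}e^{-xs/(1+2xv)}.$$
Since $D'$ is a mixture of exponentials, it follows that $D_v^{(k)}(s)=ED^{(k)}\big(v\chi^2_{d+2k}(s/v)\big)$.

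Take $s=dvr$ with $r\in[0,2]$. The argument of $D^{(k)}$, divided by $dv(1+r)$, has mean $1+O(1/d)$, fourth central moment $O(d^{-2})$, and bounded negative moments of each fixed order. A second-order Taylor expansion and Lemma 1(a) give, for $k=1,2,3$,
$$D_v^{(k)}(dvr)=D^{(k)}\big(dv(1+r)\big)+O\big(D'(2dv)(dv)^{1-k}/d\big). \tag{3.6}$$
Replacing $v$ by $2v$ and taking $r=0$ shows that $D^{(k)}_{2v}(0)=D^{(k)}(2dv)$ up to an error of the same order.

*Step 2. The law of the gradient and the Hessian.* The increments of $W$ around $\theta$ have the law of $W$ and are independent of $(\theta,z)$. The smoothed field $W_v(m)=E_gW(m+\sqrt vg)$ is infinitely differentiable, with increment variance $D_{2v}(|m-m'|^2)-D_{2v}(0)$. At each point its gradient and Hessian are therefore independent, with
$$\mathrm{Cov}(\partial_iW_v,\partial_jW_v)=D_{2v}'(0)\,\delta_{ij},$$
$$\mathrm{Cov}(\partial_{ij}W_v,\partial_{kl}W_v)=-2D_{2v}''(0)\,(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}). \tag{3.7}$$

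Use the coordinates $x=(m-\theta)/\sqrt v$. Write $r=|x|^2/d$ and $\sigma=1-tv=\kappa vD'(2dv)$, and define
$$A(r)=v\{t+\kappa D_v'(dvr)\},\qquad M(x)=A(r)I+2A'(r)xx'/d .$$
At each $x$ we then have, in law,
$$\nabla_xF_v=\zeta-A(r)x,\qquad -\nabla_x^2F_v=M(x)-\Xi,\qquad \Xi=\frac{\beta}{\sqrt d}(G+g_0I).$$
Here $\zeta\sim N(0,\omega I)$, $g_0\sim N(0,1)$, and $G$ is a GOE matrix with unit off-diagonal variance. The three are independent, and
$$\omega=tv+\kappa^2vD'_{2v}(0),\qquad \beta^2=-2d\kappa^2v^2D''_{2v}(0).$$
By (3.6) and C.3,
$$\omega\le1+O(\sigma/d),\qquad \beta^2\le1-H+O(1/d).$$

Let $\varphi(r)=D'(dv(1+r))/D'(2dv)$. By (3.6),
$$A=1-\sigma+\sigma\varphi+O(\sigma/d),\qquad A'=\sigma\varphi'+O(\sigma/d),\qquad A''=O(\sigma).$$
Moreover $A'\le0$, $-\varphi'\le(1-H)\varphi/(1+r)$, and $\min\{1,2/(1+r)\}\le\varphi\le2$. For $r\le1+H/4$ and large $d$, these relations imply
$$\tfrac34\le A\le3,\qquad 0\le-2rA'\le(1-H/2)A,\qquad \beta\le(1-H/4)A. \tag{3.8}$$
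For the last inequality we used $A\ge1-H/8-O(1/d)$ and $\sqrt{1-H}\le1-H/2$.

*Step 3. The expected determinant.* Every minor of $\Xi$ of positive size has mean zero. To see this, expand the minor over permutations and apply Wick's formula. By (3.7), exchanging the column indices of two paired entries preserves their covariance and reverses the sign of the permutation. Consequently
$$E\det(M-\Xi)=\det M .$$

Call $\Xi$ *bad* at $x$ if $\lambda_{\min}(M-\Xi)<c$. By (3.8), Lemma 6 of Appendix B applies to $(M-\Xi)/A$ with $\vartheta=1-H/4$. It gives $E[|\det(M-\Xi)|;\text{bad}]\le e^{-cd}\det M$. The determinant is positive when $\Xi$ is not bad, so
$$E|\det(M-\Xi)|\le(1+2e^{-cd})\det M .$$

*Step 4. Counting.* We use the Kac–Rice formula [2, Theorem 6.4]. For a smooth Gaussian field with a non-degenerate gradient, the expected sum of a nonnegative weight over the critical points is the integral over $x$ of the density of the gradient at zero, multiplied by the conditional expectation of the weight times the absolute determinant of the Hessian.

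In our case the density is that of $\zeta$ at $A(r)x$, and the conditioning has no effect on the Hessian. By (3.8), the map $x\mapsto A(r)x$ is injective on the ball $\{r\le1+H/4\}$, and its Jacobian is exactly $\det M(x)$. Changing variables shows that the expected number of bad critical points in the ball is at most $e^{-cd}$. It also shows that, for $f\ge0$,
$$E\sum_{\mathcal Z_v}f(r)\le(1+2e^{-cd})\,E\big[f(\Psi^{-1}(Y));\ Y\le\Psi(1+H/4)\big], \tag{3.9}$$
where $\Psi(r)=rA(r)^2$ and $Y=|\zeta|^2/d\sim\omega\chi_d^2/d$.

On this range $\Psi'=A(A+2rA')\ge H/4$ and $\Psi''=O(\sigma)$. Also $\Psi(1)=1+O(\sigma/d)$. Hence $\Psi(1+H/8)\ge1+c$, and $P(Y\ge1+c)$ is exponentially small in $d$. Taking $f$ to be the indicator of $\{r>1+H/8\}$ completes the proof of (a).

For (b), the bounds on $\Psi'$ and $\Psi''$ give
$$\Psi^{-1}(Y)\le1+\frac{Y-\Psi(1)}{\Psi'(1)}+C\sigma\{Y-\Psi(1)\}^2$$
whenever $Y\le\Psi(1+H/4)$. The right side is positive for larger $Y$, and its mean is at most $1+C\sigma/d$. Apply (3.9) with $f(r)=dvr$. ∎

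To return from the limit to the actual model, we need an invariance principle that allows the evaluation points to be chosen adaptively.

**Lemma 4 (Invariance Principle).** *Assume C.1–C.3 and let $B=D(4R^2)$. Consider a randomized procedure that makes $q$ adaptive queries in $\Lambda$. At each query it sees the log-likelihood plus an independent $N(0,1)$ error. For every $\theta\in\Lambda$, the laws of its record under $L$ and under $L^\infty$ differ by at most $Cq^3B^2\eta$ in total variation.*

Lemmas 3 and 4 lead to the required risk bound. The proofs of Lemmas 4 and 5 are in Appendix A.

**Lemma 5 (Risk of the Estimator).** *Under the assumptions of Theorem 1, for each $t\in[t_0,4d]$ the estimator $\hat m(t,z)$ costs at most $d^C$, and*
$$E|\hat m(t,z)-\theta|^2\le dv_t+C\sigma_tv_t+d^{-2}.$$

#### 3.2.4 Proof of Theorem 1

Given $X$, let $Q_X$ be the joint law of the path $y$, the point $\theta^*$, and the random numbers used by the estimators in steps 1 and 2. Define $\Pi_X$ on the same space as follows: the point is a posterior draw $\theta$, the increments $y_{k+1}-y_k$ are i.i.d. $N(h\theta,hI)$ given $\theta$, and the random numbers are independent of both.

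Let $\pi_0$ be the prior density. Then
$$w:=\frac{\mathrm d\Pi_X}{\mathrm dQ_X}=\frac{\pi_X(\theta)}{\pi_0(\theta)}\cdot\frac{\pi_0(\theta)}{N(\theta;y_S/T,I/T)}\cdot\prod_{k<S}\frac{N(y_{k+1}-y_k;h\theta,hI)}{N(y_{k+1}-y_k;h\hat m_k,hI)} .$$
This equals the weight (3.1) up to a factor that depends only on $X$.

Average over $X$ and $\Pi_X$. The conditional law of $\theta$ given the path alone is then $N(y_S/T,I/T)$. Taking the expected logarithm of each of the three factors gives
$$E\,\mathrm{KL}(\Pi_X\|Q_X)=I(\theta;X)-\frac d2\log\frac T{t_0}+\frac h2\sum_{k<S}E|\hat m_k-\theta|^2 . \tag{3.10}$$
This identity holds for any estimators $\hat m_k$ that are based on the data and the past of the path.

The function $v_t$ is decreasing and $hdv_{t_0}\le1$. Lemma 1(c) therefore gives $\frac h2\sum_kdv_{t_k}\le\Phi(T)-\Phi(t_0)+\frac12$. Together with Lemma 2 and the bound on $\Phi(T)$, this yields
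$$I(\theta;X)-\frac d2\log\frac T{t_0}+\frac h2\sum_{k<S}dv_{t_k}\le3. \tag{3.11}$$
By Lemma 1(b),
$$h\sum_{k<S}\big(C\sigma_{t_k}v_{t_k}+d^{-2}\big)\le C. \tag{3.12}$$
Under $\Pi_X$ the pilot $y_k/t_k$ has the law assumed in Lemma 5. Thus (3.10)–(3.12) imply
$$E\,\mathrm{KL}(\Pi_X\|Q_X)\le C .$$

It remains to analyze step 3. By symmetry, the selected path has density $Kw\,E[(w+\Sigma)^{-1}]$ with respect to $Q_X$, where $\Sigma$ is the sum of the other $K-1$ values of $w$ and has mean $K-1$. By Jensen's inequality this density is at least $Kw/(w+K)$. Its total variation distance from $\Pi_X$ is therefore at most
$$E_{\Pi_X}\frac{w}{w+K}\le K^{-1/2}+\Pi_X(w>K^{1/2})\le K^{-1/2}+\frac{2\{\mathrm{KL}(\Pi_X\|Q_X)+1\}}{\log K}.$$
With $K=\lceil e^{C/\varepsilon}\rceil$, the expectation of this bound is at most $\varepsilon$.

In passing to the original model, the two posteriors differ by at most $2e^{-d}$ on average, and the laws of $X$ differ by at most $e^{-d}$. The cost is $KSd^C$, and $S\le d^C$. ∎

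## 4. The Complexity of Integration

Let $f$ be a function with $|f|\le1$, and let $\hat\mu_f$ be its average over $k$ independent runs of the algorithm. Theorem 1 gives at once
$$E\Big(\hat\mu_f-\int f\,\mathrm d\pi_X\Big)^2\le\frac1k+4(\varepsilon+3e^{-d}).$$

For the posterior mean $\bar\theta$, the sampling step can be skipped. The same comparison of risk and information shows that the estimator of Section 3.2.3 is already nearly optimal.

**Theorem 2 (Bayes Risk and Complexity of the Posterior Mean).** *Under the assumptions of Theorem 1, in the original model,*
$$E|\bar\theta-\theta|^2=dv_{t_0}\{1+O(d^{-1/2})\}.$$
*The estimator $\hat m=\hat m(t_0,0)$ costs at most $d^C$ and satisfies*
$$E|\hat m-\bar\theta|^2\le Cd^{-1/2}\,E|\bar\theta-\theta|^2 .$$

When $D(s)=s^H$ and the prior is flat, in the sense that $t_0v_{t_0}\to0$, equation (2.2) shows that the Bayes risk is asymptotic to
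$$\tfrac12(2d/H)^{1/H}.$$
This equals the familiar value $d$ when $H=1$, and it equals $8d^2$ when $H=1/2$.

**Comment 4.1.** The proofs also measure the failure of the normal approximation. Since (3.10) is nonnegative, Lemma 2 is sharp up to an additive constant. Combining this with the risk formula gives, in the extended model,
$$E\,\mathrm{KL}\big(\pi_X\,\|\,N(\bar\theta,v_{t_0}I)\big)=\frac{a_{t_0}}4+O(\sqrt d).$$
For $D(s)=s^H$ the leading term is $(1-H)\sigma_{t_0}d/(2H)$. So when $H<1$ and the data dominate the prior, the natural normal proposal has relative entropy of order $d$. The proposal on paths has relative entropy $O(1)$.

## 5. Applications

In both examples $Z$ is uniform on the sphere of radius $\sqrt d$. Elliptical designs with a known shape reduce to this case by a linear change of parameter.

### 5.1 Change-Plane Models

Consider model (1.1) with $U$ uniform on $[-1,1]$ and independent of $Z$. The parameter space is $\{|\beta|\le d^{-1/2}\}$, so that $Z'\beta$ lies in the range of $U$. The prior is $N(0,I/(36d^2))$ restricted to this space. Define
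$$N=4n\,E|Z_1|\,(1-\sqrt{1-\delta^2})\sim2\sqrt{2/\pi}\;n\delta^2 .$$

**Theorem 3.** *Fix $b>0$ and suppose that $6d\le N\le6d^{1+b/2}$ and $\delta\le1/2$. In the parameter $\theta=N\beta$, conditions C.1–C.3 hold with $D(s)=\sqrt s$, $H=1/2$ and $\eta=3\delta$.*

**Comment 5.1.** If $\delta\le d^{-C}$, Theorem 1 therefore samples the posterior over the whole parameter space in polynomial time, with no preliminary estimate. If in addition $N/d^{3/2}\to\infty$, the Bayes risk for $\beta$ is $(8+o(1))d^2/N^2$, and it is attained in polynomial time.

### 5.2 Regression with a Cusp

Let $Y=Z'\beta+e$, where $e$ is independent of $Z$ and has density proportional to $\exp(-|e|^p)$, with $0<p<1/2$. The one-dimensional problem goes back to Prakasa Rao [24]. The log-likelihood is non-concave, and it has a cusp along each of the $n$ hyperplanes $\{\beta:Z_i'\beta=Y_i\}$.

**Theorem 4.** *Let $H=p+1/2$ and fix a point $\beta_0$. There is a scale $N\asymp n^{1/(2H)}$ such that, in the parameter $\theta=N(\beta-\beta_0)$, conditions C.1–C.3 hold with $D(s)=s^H$ and $\eta\le d^Cn^{-c}$.*

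Theorems 1 and 2 thus apply once $n$ exceeds a fixed power of $d$. Here the prior is local, but it may be wider than the posterior by any fixed power of $d$.

## 6. Conclusion

Asymptotic normality of the posterior is not needed for polynomial-time Bayesian computation in large samples. An isotropic Gaussian limit for the likelihood ratio process is enough, even when that limit is rough at every scale. The reason is that a computable estimator uses all but a bounded amount of the information in the data, and a bounded loss can be corrected by resampling.

Three questions remain open. The first is whether the same holds for jumps of fixed size, as in [6, 14]. The second is how far isotropy can be relaxed. The third is whether the ordinary Metropolis walk, which our results do not cover, mixes in polynomial time in these models.

## Appendix A. Proofs of Other Results

**Proof of Lemma 1.** (a) By C.3, $D'$ is nonincreasing and $s^{1-H}D'(s)$ is nondecreasing. Integration gives the bounds on $D$. Writing $D'(s)=\int e^{-sx}\rho(\mathrm dx)$ gives $|D^{(k+1)}(s)|\le C_ks^{-k}D'(s/2)$, and $D'(s/2)\le2D'(s)$.

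(b) The left side of (2.2) increases from $0$ to $\infty$. At a solution, its derivative $t+D'+2dvD''$ lies between $H/v$ and $1/v$. This gives uniqueness and the bounds on $\partial_tv_t$. If $v_t\le1/(2d)$, then
$$\sigma_t\le D(2dv_t)/(2d)\le1/(2d), \tag{A.1}$$
so $tv_t\ge1/2$. The function $v^2D'(2dv)$ increases in $v$. Finally,
$$\int_{t_0}^\infty\sigma_tv_t\,\mathrm dt\le\int_0^{v_{t_0}}D'(2dv)\,\mathrm dv=\frac{D(2dv_{t_0})}{2d}\le\frac1H .$$

(c) We have $\partial_ta_t=-2dv_t\,\partial_t\lambda_t$ and $1/v_t=t+\lambda_t$, which gives $\Phi'$. For $t\ge2d$, (A.1) holds and $a_t\le1$. Hence $\Phi(t)-\frac d2\log t=a_t/4-\frac d2\log(1-\sigma_t)\le1$. ∎

**Proof of Lemma 4.** We may assume that $q^3B^2\eta$ is small, since otherwise the bound is trivial. Write $L=\sum_i\ell_i$ with $\ell_i(u)=\log(p_u/p_0)(X_i)$. Write $L^\infty=\sum_i\tilde\ell_i$, where the $\tilde\ell_i$ are i.i.d. Gaussian fields whose mean and covariance are $1/n$ times those of $L^\infty$.

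Put $\psi_u=\sqrt{p_u/p_\theta}-1$, so that $|\psi_u|\le\eta$ and $E\psi_u=-E\psi_u^2/2$. We have
$$\log(p_u/p_\theta)=2\psi_u-\psi_u^2+O(\eta\psi_u^2),\qquad \log(p_u/p_{u'})=2(\psi_u-\psi_{u'})\{1+O(\eta)\}.$$
By C.1, polarization and (3.3), the first and second moments of $\ell_i$ and $\tilde\ell_i$ at any points of $\Lambda$ agree up to $CB^2\eta/n$. The second moments are at most $CB/n$.

Replace the $\ell_i$ by the $\tilde\ell_i$ one at a time. At step $i$, let $V$ be the sum of the other $n-1$ fields. Run the procedure on $V$, and let $u_j$ and $\xi_j$ be its queries and errors. These are independent of $\ell_i$ and $\tilde\ell_i$.

For a fixed field $\ell$, put $\alpha=(\ell(u_1),\dots,\ell(u_q))$. The likelihood ratio of the record under $V+\ell$ to the record under $V$ is
$$e^{\xi'\alpha-|\alpha|^2/2}=1+\xi'\alpha+\tfrac12\{(\xi'\alpha)^2-|\alpha|^2\}+\mathrm{Rem},$$
where
$$|\mathrm{Rem}|\le C|\alpha|^3(1+|\xi|+|\alpha|)^3e^{|\xi||\alpha|}.$$

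Hold the record fixed and average over $\ell=\ell_i$, and then over $\ell=\tilde\ell_i$. The polynomial terms differ by at most $Cq(1+|\xi|^2)B^2\eta/n$.

For $\ell_i$ we have $|\alpha|\le\eta\sqrt q$ and $E|\alpha|^2\le CqB/n$. For $\tilde\ell_i$, the variable $|\alpha|$ has sub-Gaussian norm at most $C\sqrt{qB/n}$. These bounds are uniform in the queries. Since $\xi\sim N(0,I_q)$, and by (3.3), both remainders have mean at most $Cq^3B^2\eta/n$.

Each replacement therefore changes the probability of any event by at most $Cq^3B^2\eta/n$. Summing over $i$ proves the lemma. ∎

**Proof of Lemma 5.** We first run the estimator on $L^\infty$. By Lemma 1, the quantities $t$, $v$ and $D'(2dv)$, and their reciprocals, are at most $d^C$ throughout.

Apply Dudley's bound and Borell's inequality [19] on the balls of radii $2^j$. With probability at least $1-Ce^{-d}$, they give $|W(u)|\le C\sqrt d\,(1+|u|)^2$ for all $u$. With probability at least $1-e^{-cd}$, we also have $|\theta|\le2\sqrt{d/t_0}$ and $|z-\theta|^2\le(1+H/4)d/t$.

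On these events, differentiating the Gaussian kernel in (3.4) shows that the derivatives of $(m,v)\mapsto F_v(m)$ of orders one to three have norm at most $\Gamma=d^C$ for $m\in\Lambda$. Enlarge $\Gamma$ so that $\Gamma\ge d^3R$ and so that the constant in Lemma 3(a) satisfies $c/v\ge1/\Gamma$.

We use the following tuning.

- The grid $1/t=v^{(0)}>\dots>v^{(J)}=v_t$ has spacing at most $\Gamma^{-6}$, with $J\le d^C$.
- At each grid point we take $\lceil\Gamma^3\rceil$ ascent steps of size $1/\Gamma$.
- Each gradient is estimated to accuracy $\Gamma^{-5}$.

By a union bound, the conclusion of Lemma 3(a) holds at all grid points with probability at least $1-d^Ce^{-cd}$.

We claim that after stage $j$ the iterate is within $3\Gamma^{-4}$ of a point $m^{(j)}\in\mathcal Z_{v^{(j)}}$. This holds for $j=0$ with $m^{(0)}=z$. Suppose it holds for $j$. By Lemma 3(a) and the derivative bounds, the Hessian of $F_{v^{(j+1)}}$ lies between $-\Gamma I$ and $-I/(2\Gamma)$ on the ball of radius $\Gamma^{-2}/4$ around $m^{(j)}$. Its gradient at $m^{(j)}$ has norm at most $\Gamma^{-5}$. It therefore has a critical point $m^{(j+1)}$ within $2\Gamma^{-4}$ of $m^{(j)}$.

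The gap between the radii $\sqrt{(1+H/8)dv}$ and $\sqrt{(1+H/4)dv}$ is at least $c$, so $m^{(j+1)}\in\mathcal Z_{v^{(j+1)}}$. Each ascent step multiplies the distance to $m^{(j+1)}$ by at most $1-1/(2\Gamma^2)$ and adds at most $\Gamma^{-6}$. The iterates thus stay in the ball and end within $3\Gamma^{-4}$ of $m^{(j+1)}$. This proves the claim.

Along the way the iterates satisfy $|m|\le4\sqrt{d/t_0}$. So with probability at least $1-d^Ce^{-cd}$, every query lies in $\Lambda$ and the projection in (3.5) is inactive. Without the projection, (3.5) is unbiased and has second moment at most $d^C$. By Chebyshev's inequality, polynomially many copies give the required accuracy at every step, with total failure probability below any prescribed power of $1/d$.

On the event of success,
$$|\hat m-\theta|^2\le\sum_{m\in\mathcal Z_{v_t}}|m-\theta|^2+d^{-3}.$$
We always have $|\hat m-\theta|\le R+|\theta|$, whose fourth moment is at most $d^C$. By Lemma 3(b) and the Cauchy–Schwarz inequality, the bound of Lemma 5 holds in the limit experiment with $d^{-2}/2$ in place of $d^{-2}$.

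Finally, the estimator makes $q\le d^C$ noisy queries in $\Lambda$, and $B\le d^C$. Apply Lemma 4 conditionally on $(\theta,z)$, on the event $\theta\in\Lambda$, whose complement has probability at most $e^{-d}$. If $\eta$ is a sufficiently small power of $1/d$, the risk changes by at most $d^{-2}/2$. ∎

**Proof of Theorem 2.** We begin in the extended model and write $v=v_{t_0}$. Let $e_k$ be the risk of $E[\theta\mid X,y_0,\dots,y_k]$. Then $e_0$ is the Bayes risk and $e_k\le e_0$.

Apply (3.10) to these estimators. Its left side is nonnegative, so (3.11) gives
$$h\sum_{k<S}(dv_{t_k}-e_k)\le6 .$$
By Lemma 5, each term of the sum is at least $-C\sigma_{t_k}v_{t_k}-d^{-2}$. By (3.12), every partial sum, multiplied by $h$, is then at most $C$.

Put $\Delta=1/(v\sqrt d)$, and note that $h\le\Delta\le2\sqrt d$. Choose $j$ with $\Delta\le jh\le2\Delta$. For $k<j$, Lemma 1(b) gives $dv_{t_k}\ge dv-C\sqrt d\,v$. Hence $\Delta(dv-C\sqrt d\,v-e_0)\le C$, which means that
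$$e_0\ge dv-C\sqrt d\,v .$$
In the other direction, Lemma 5 and $v\ge1/(2d)$ give $E|\hat m-\theta|^2\le dv+Cv$.

For an estimator with values in $\Lambda$, the risks in the original and extended models differ by at most $d^Ce^{-d/2}$. Both $\hat m$ and the original posterior mean take values in $\Lambda$, so both bounds carry over. The last claim follows from
$$E|\hat m-\bar\theta|^2=E|\hat m-\theta|^2-E|\bar\theta-\theta|^2 .\qquad∎$$

**Proof of Theorem 3.** The conditional laws of $Y$ under $\beta$ and $\tilde\beta$ differ exactly when $U$ lies between $Z'\beta$ and $Z'\tilde\beta$. This event has probability $E|Z_1|\,|\beta-\tilde\beta|/2$. On it, the squared $L^2$ distance between the root densities is $2(1-\sqrt{1-\delta^2})$. Hence
$$4n\int(\sqrt{p_\beta}-\sqrt{p_{\tilde\beta}})^2=N|\beta-\tilde\beta|,$$
and C.1 holds with no error. The log-likelihood ratios are bounded by $\log\{(1+\delta)/(1-\delta)\}\le3\delta$. The prior has $t_0=36d^2/N^2\in[d^{-b},1]$, and the parameter space has radius $N/\sqrt d=R$. ∎

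**Proof of Theorem 4.** Let $f$ be the error density and let $\alpha$ be small. For $|e|\le|\alpha|^{1/2}$,
$$\sqrt{f(e)}-\sqrt{f(e-\alpha)}=\tfrac12\sqrt{f(0)}\,(|e-\alpha|^p-|e|^p)\{1+O(|\alpha|^{p/2})\}.$$
For larger $|e|$, both the left side and $|e-\alpha|^p-|e|^p$ are $O(|\alpha||e|^{p-1})$. Their squares have integral $O(|\alpha|^{p+3/2})$ over that range. Therefore
$$\int\big(\sqrt{f(e)}-\sqrt{f(e-\alpha)}\big)^2\,\mathrm de=c_p|\alpha|^{2H}\{1+O(|\alpha|^{c})\},$$
where $c_p=\frac14f(0)\int(|e-1|^p-|e|^p)^2\,\mathrm de<\infty$.

Define $N$ by $N^{2H}=4nc_pE|Z_1|^{2H}$, and take $\alpha=Z'(u-u')/N$. Since $|\alpha|\le2R\sqrt d/N$, condition C.1 holds with error $CR^2(R\sqrt d/N)^c$. Condition C.2 follows from $|\log f(e)-\log f(e-\alpha)|\le|\alpha|^p$. Condition C.3 is immediate. ∎

## Appendix B. Bounding Random Determinants

**Lemma 6.** *Fix $\vartheta\in(0,1)$. There is $c>0$, depending only on $\vartheta$, such that the following holds for all large $d$. Let $\alpha,\beta\in[0,\vartheta]$, let $e$ be a unit vector, and let*
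$$\mathsf A=I-\alpha ee'-\frac\beta{\sqrt d}(G+g_0I).$$
*Then* $E\big[|\det\mathsf A|;\ \lambda_{\min}(\mathsf A)<c\big]\le e^{-cd}$.

**Proof.** The case $\beta=0$ is trivial. Write $\mathsf A=(1+u)I-\mathsf Y$, where $u\sim N(0,\beta^2/d)$ is independent of $\mathsf Y=\alpha ee'+\beta G/\sqrt d$.

*The top eigenvalue.* Replacing $\alpha$ by $\vartheta$ and applying the Sudakov–Fernique inequality [19], we obtain
$$E\lambda_{\max}(\mathsf Y)\le E\max_{|x|=1}\Big\{\vartheta(e'x)^2+\frac{2\beta}{\sqrt d}g'x\Big\}\le\vartheta+\frac{\beta^2}\vartheta+\frac2{\sqrt d}.$$
Put $\delta=(1-\vartheta)^2/4$, so that $\vartheta+\beta^2/\vartheta\le1+\beta^2-4\delta$. By Gaussian concentration, there is $c_1>0$ such that
$$P(\lambda_{\min}(\mathsf A)<\delta\mid u)\le e^{-c_1d}\qquad\text{when }|u-\beta^2|\le\delta. \tag{B.1}$$

*The determinant.* For $\tau\in(0,1)$ let $f_\tau(x)=\frac12\log(x^2+\tau^2)$. This function dominates $\log|x|$ and has Lipschitz constant $1/(2\tau)$. Put $\Omega_\tau(x)=\int f_\tau(x-\beta y)\,\mu(\mathrm dy)$, where $\mu$ is the semicircle law on $[-2,2]$.

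The rank-one term changes $\mathrm{tr}f_\tau(\mathsf A)$ by at most $1/(2\tau)$. Wigner's theorem then gives $E[\mathrm{tr}f_\tau(\mathsf A)\mid u]\le d\,\Omega_\tau(1+u)+o(d)$, uniformly in $u$, $\alpha$ and $\beta$. The trace is a $(1/\tau)$-Lipschitz function of the standard normal variables that make up $G$. Therefore
$$E[(\det\mathsf A)^2\mid u]^{1/2}\le\exp\{d\,\Omega_\tau(1+u)+o(d)\}. \tag{B.2}$$

*The exponent.* The logarithmic potential $\Omega_0$ is continuously differentiable. Its second derivative equals $1/(2\beta^2)$ on $(-2\beta,2\beta)$ and is negative outside. Also $\Omega_0(1+\beta^2)=\beta^2/2$ and $\Omega_0'(1+\beta^2)=1$. It follows that
$$\Omega_0(1+u)-\frac{u^2}{2\beta^2}\le-\frac{(u-\beta^2)^2}{4\beta^2}.$$
If $\beta\ge\sqrt\tau$, we combine this with $\Omega_\tau\le\Omega_0+\tau/\beta$. If $\beta<\sqrt\tau$, we use instead $\Omega_\tau(1+u)\le|u|+2\beta+\tau$. In both cases,
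$$\Omega_\tau(1+u)-\frac{u^2}{2\beta^2}\le5\sqrt\tau-\frac{(u-\beta^2)^2}{8\beta^2}. \tag{B.3}$$

Apply the Cauchy–Schwarz inequality conditionally on $u$, and integrate over $u$ using (B.1)–(B.3). This gives
$$E\big[|\det\mathsf A|;\ \lambda_{\min}(\mathsf A)<\delta\big]\le Ce^{5\sqrt\tau\,d+o(d)}\big(e^{-c_1d/2}+e^{-\delta^2d/16}\big).$$
Choosing $\tau$ small enough completes the proof. ∎
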